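\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\VN}{\mathrm{VN}}
\newcommand{\bd}{\mathfrak{b}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tg}{\mathcal{T}(G)}
\newcommand{\tnq}{\mathcal{T}_{nq}(G)}
\newcommand{\tnqh}{\mathcal{T}^0_{nq}(G)}
\newcommand{\hd}{\mathfrak{HD}(G)}
\newcommand{\tvee}{\mathbin{\tilde{\vee}}}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}

\title{The Spine of a Fourier-Stieltjes Algebra via Bounded Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ilie and Spronk showed that the spine $\A^*(G)$ of the Fourier-Stieltjes algebra of a locally compact group $G$ is an $\ell^1$-direct sum of Fourier algebras, graded over the semilattice of non-quotient locally precompact topologies, and they determined its spectrum. We give a short proof of this theorem, based on the observation that a non-quotient topology is determined by its bounded sets. The proof needs neither the classification of invariant subalgebras of a Fourier algebra nor any restriction theorem.
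\end{abstract}

\maketitle

\section{Introduction}

\subsection{History, Motivation and Plan}

Inoue \cite{inoue} and Taylor \cite{taylor} singled out, inside the measure algebra of a locally compact abelian group, the closed span of the group algebras of all finer locally compact group topologies. Ilie and Spronk \cite{spine} found the dual construction for an arbitrary locally compact group $G$. Their \emph{spine} $\A^*(G)$ is the closed span, in $\B(G)$, of the Fourier algebras $\A_\tau(G)$ of all locally compact completions of $G$. Their main theorem \cite[3.5, 3.6, 4.1--4.3]{spine} describes its structure. It says that
\[
\A^*(G)=\ell^1\text{-}\!\!\bigoplus_{\tau\in\tnq}\A_\tau(G)
\quad\text{and}\quad
\A_\sigma(G)\A_\tau(G)\subseteq\A_{\sigma\tvee\tau}(G),
\]
where $(\tnq,\tvee)$ is the semilattice of non-quotient topologies, and that the spectrum of $\A^*(G)$ is an explicit semigroup compactification $G^*$ of $G$. The corrigenda \cite{corr} amend the original definition of the semilattice operation and the description of the topology of $G^*$. We prove the theorem in this amended form, for every $G$.

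The known proof has three substantial steps. First, the topologies having a given one as a quotient are shown to form an inverse system of proper maps, whose limit is locally compact. Second, the grading is obtained by restricting the Fourier algebra of a product group to a closed subgroup. Third, the summands are shown to meet trivially by means of the classification of the closed, translation invariant, self-conjugate subalgebras of a Fourier algebra \cite{bls}, after which Arsac's theory \cite{arsac} gives the $\ell^1$-sum. The recent account of Spronk, Stokke and Thamizhazhagan \cite[\S\S2--3]{sst} streamlines parts of this argument but retains all three steps. The version for uniformly closed algebras in \cite[\S4.2]{spronk} uses the corresponding classification for $\mathrm{C}_0$.

We work instead with the subsets of $G$ which become relatively compact in a given completion, and call them \emph{bounded}. The non-quotient topologies are the finest ones with prescribed bounded sets, and they exist by Tychonoff's theorem. The semilattice operation intersects two families of bounded sets, so the grading comes from intersecting supports. Finally, a set which is bounded for one topology but not for another contains a net along which one regular representation tends weakly to a unitary and the other to $0$. This makes the two representations disjoint. The same net shows that $G$ is dense in $G^*$.

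Several ingredients have precedents. Closing up the diagonal in a product is the usual construction of the almost periodic compactification, and Machado \cite{machado} uses it for approximate subgroups. For totally disconnected completions, the bounded sets amount to the invariant which Reid and Wesolek \cite{rw} call size. Lemma \ref{lem:quot} is a relative of the Cauchy filter criterion in \cite[\S2.2]{spronk}, which goes back to Ruppert. Separating representations by their weak limits is familiar from the contrast between rigidity and mixing in ergodic theory, and the passage from disjointness to an $\ell^1$-sum is due to Arsac. The computation of characters in Theorem \ref{theo:spec} is essentially that of \cite{inoue,spine}, shortened by carrying it out in a compact product. A different proof that $G$ is dense in $G^*$, using regularity, is in \cite[Remark 2.5]{ow}.

The proof occupies Sections \ref{sec:top} and \ref{sec:spine} and \S\ref{ssec:spec}, and uses no result of \cite{spine} or \cite{corr}. The remainder concerns assertions of \cite{spine} which are false as stated. In \S\ref{ssec:hom} we deduce a corrected description of the completely bounded homomorphisms on $\A^*(G)$. In Section \ref{sec:ex} we show that the amendment of the semilattice operation is unavoidable, and that the spine need not contain all idempotents of $\B(G)$.

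\subsection{Notation}

Throughout, $G$ is a locally compact group. We write $\tg$ for the set of \emph{locally precompact} topologies on $G$. These are the topologies $\tau$ induced by a continuous homomorphism $\eta_\tau:G\to G_\tau$ with dense range in a locally compact Hausdorff group. They need not be Hausdorff. Locally compact groups are complete, so for $\sigma\subseteq\tau$ in $\tg$ there is a unique continuous homomorphism $\eta^\tau_\sigma:G_\tau\to G_\sigma$ with $\eta^\tau_\sigma\circ\eta_\tau=\eta_\sigma$ \cite[III.3]{bourbaki}. In particular $\tau$ determines $(\eta_\tau,G_\tau)$ up to isomorphism.

For a locally compact group $L$, let $\B(L)$ be the Fourier-Stieltjes algebra, $\A(L)$ the Fourier algebra and $\lambda_L$ the left regular representation. We use only the following basic facts, from \cite{eymard} and \cite[2.2]{arsac}.

\smallskip
{\bf (F1)} A continuous homomorphism $\theta:L'\to L$ induces a contractive homomorphism $u\mapsto u\circ\theta$ from $\B(L)$ to $\B(L')$, which is isometric if $\theta$ has dense range.

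{\bf (F2)} $\A(L)$ is the closure in $\B(L)$ of the compactly supported elements, and is also the set of coefficient functions of $\lambda_L$. Its elements vanish at infinity, and its characters correspond bijectively, by evaluation, to the points of $L$.

{\bf (F3)} If $\pi$ is a continuous unitary representation of $L$, the norm of $\ip{\pi(\cdot)\xi}{\zeta}$ in $\B(L)$ equals the norm of the functional $T\mapsto\ip{T\xi}{\zeta}$ on $\VN_\pi=\pi(L)''$.
\smallskip

For $\tau$ in $\tg$ put $\lambda_\tau=\lambda_{G_\tau}\circ\eta_\tau$ and $\A_\tau(G)=\A(G_\tau)\circ\eta_\tau$. By (F1), each $u$ in $\A_\tau(G)$ equals $\hat u\circ\eta_\tau$ for a unique $\hat u$ in $\A(G_\tau)$, and $\|\hat u\|=\|u\|$. The \emph{spine} $\A^*(G)$ is the closed span of all the spaces $\A_\tau(G)$. The \emph{reduced spine} $\A^*_0(G)$ is the closed span of those with $\tau$ Hausdorff.

\section{The Semilattice of Non-Quotient Topologies}\label{sec:top}

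\subsection{Bounded Sets}

For $\tau$ in $\tg$, the family of \emph{$\tau$-bounded} sets is
\[
\bd(\tau)=\{E\subseteq G:\eta_\tau(E)\text{ is relatively compact in }G_\tau\}.
\]
If $\sigma\subseteq\tau$, then applying $\eta^\tau_\sigma$ shows that $\bd(\sigma)\supseteq\bd(\tau)$. We record three more remarks.

\smallskip
{\bf (B1)} If a map $\theta:G\to L$ has dense range and $W\subseteq L$ is open, then $W$ and $\theta(\theta^{-1}(W))$ have the same closure. Thus an open set $W\subseteq G_\tau$ is relatively compact exactly when $\eta_\tau^{-1}(W)\in\bd(\tau)$.

{\bf (B2)} For non-empty $J\subseteq\tg$, let $\delta_J:G\to\prod_{\sigma\in J}G_\sigma$ be the diagonal map and $L_J$ the closure of its range. By Tychonoff's theorem, $\delta_J(E)$ is relatively compact exactly when $E\in\bigcap_{\sigma\in J}\bd(\sigma)$. The map $\delta_J$ induces the supremum $\bigvee J$ of the topologies in $J$. So if $L_J$ is locally compact, as it is for finite $J$, then $\bigvee J\in\tg$ and $\bd(\bigvee J)=\bigcap_{\sigma\in J}\bd(\sigma)$.

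{\bf (B3)} If $\bd(\tau)\not\subseteq\bd(\sigma)$, there is a net $(s_i)$ in $G$ such that $\eta_\tau(s_i)$ converges in $G_\tau$ while $\eta_\sigma(s_i)\to\infty$. Indeed, take $E$ in $\bd(\tau)\setminus\bd(\sigma)$, choose for each compact $K\subseteq G_\sigma$ a point $s_K$ in $E\setminus\eta_\sigma^{-1}(K)$, and pass to a subnet which converges in the compact set $\overline{\eta_\tau(E)}$.

\subsection{Quotient Topologies}

As in \cite{spine}, $\sigma$ is a \emph{quotient} of $\tau$ if $\sigma\subseteq\tau$ and $\eta^\tau_\sigma$ is proper, that is, preimages of compact sets are compact. A member of $\tg$ is \emph{non-quotient} if it is a quotient of no other member. We write $\tnq$ for the set of non-quotient topologies and $\tnqh$ for the Hausdorff ones among them.

\begin{lemma}\label{lem:quot}
Let $\sigma\subseteq\tau$ in $\tg$. Then $\sigma$ is a quotient of $\tau$ if and only if $\bd(\sigma)=\bd(\tau)$.
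\end{lemma}

\begin{proof}
If $\eta^\tau_\sigma$ is proper and $E\in\bd(\sigma)$, then $\eta_\tau(E)$ lies in the compact preimage of $\overline{\eta_\sigma(E)}$, so $E\in\bd(\tau)$. Conversely, suppose $\bd(\sigma)=\bd(\tau)$. By (B1), the preimage under $\eta^\tau_\sigma$ of a relatively compact open set is relatively compact. Every compact subset of $G_\sigma$ lies in such an open set and has closed preimage, so $\eta^\tau_\sigma$ is proper.
\end{proof}

\begin{theorem}\label{theo:nq}
For $\tau$ in $\tg$ let $\tau_{nq}=\bigvee\{\sigma\in\tg:\bd(\sigma)\supseteq\bd(\tau)\}$.

{\bf (i)} $\tau_{nq}\in\tg$ and $\bd(\tau_{nq})=\bd(\tau)$.

{\bf (ii)} $\tau_{nq}$ is the only member of $\tnq$ of which $\tau$ is a quotient.

{\bf (iii)} If $\tau\in\tnq$ and $\sigma\in\tg$, then $\sigma\subseteq\tau$ if and only if $\bd(\sigma)\supseteq\bd(\tau)$.
\end{theorem}

\begin{proof}
(i) Let $J=\{\sigma:\bd(\sigma)\supseteq\bd(\tau)\}$, so that $\tau\in J$ and $\bigcap_{\sigma\in J}\bd(\sigma)=\bd(\tau)$. Take a relatively compact open neighbourhood $U$ of the identity in $G_\tau$, and put $W=\{x\in L_J:x_\tau\in U\}$. Since $\delta_J^{-1}(W)=\eta_\tau^{-1}(U)$ is $\tau$-bounded, (B1) and (B2) show that $W$ is relatively compact. Hence the group $L_J$ is locally compact, and (B2) gives (i).

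(ii) By (i) and Lemma \ref{lem:quot}, $\tau$ is a quotient of $\tau_{nq}$. If $\tau_{nq}$ is a quotient of $\rho$, then $\bd(\rho)=\bd(\tau)$, so $\rho\subseteq\tau_{nq}$. Thus $\tau_{nq}\in\tnq$. If $\tau$ is a quotient of some $\rho$ in $\tnq$, then again $\bd(\rho)=\bd(\tau)$, whence $\rho=\rho_{nq}=\tau_{nq}$.

(iii) Here $\tau=\tau_{nq}$, so the definition of $\tau_{nq}$ gives one implication. The other was noted above.
\end{proof}

\subsection{Semilattice Structure on $\tnq$}

By Theorem \ref{theo:nq}, the map $\bd$ is an order-reversing isomorphism of $\tnq$ onto $\{\bd(\tau):\tau\in\tg\}$. The latter family is closed under finite intersections, by (B2). Hence any $\sigma,\tau$ in $\tnq$ have a least upper bound in $\tnq$, namely
\begin{equation}\label{eq:join}
\sigma\tvee\tau=(\sigma\vee\tau)_{nq},
\quad\text{and}\quad
\bd(\sigma\tvee\tau)=\bd(\sigma)\cap\bd(\tau).
\end{equation}
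The least element of this semilattice is the finest topology for which $G$ itself is bounded. This is the topology $\tau_{ap}$ induced by the almost periodic compactification.

\section{The Spine $\A^*(G)$}\label{sec:spine}

\subsection{Multiplicative Properties}

\begin{lemma}\label{lem:prod}
Suppose that $\sigma,\tau\subseteq\rho$ in $\tg$ and $\bd(\sigma)\cap\bd(\tau)=\bd(\rho)$. If $u\in\A_\sigma(G)$ and $v\in\A_\tau(G)$, then $uv\in\A_\rho(G)$ and
\[
\widehat{uv}=(\hat u\circ\eta^\rho_\sigma)(\hat v\circ\eta^\rho_\tau).
\]
\end{lemma}

\begin{proof}
The right side is an element $w$ of $\B(G_\rho)$ with $w\circ\eta_\rho=uv$. To see that $w\in\A(G_\rho)$ we may assume, by (F1) and (F2), that $\hat u$ and $\hat v$ have compact support. Then $\{s\in G:u(s)v(s)\neq0\}$ is both $\sigma$-bounded and $\tau$-bounded, hence $\rho$-bounded. By (B1), $w$ has compact support, so $w\in\A(G_\rho)$.
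\end{proof}

Taking for $\sigma$ the trivial topology, $u=1$ and $\rho=\tau_{nq}$, we obtain
\begin{equation}\label{eq:incl}
\A_\tau(G)\subseteq\A_{\tau_{nq}}(G)\quad\text{for all }\tau\text{ in }\tg.
\end{equation}

\subsection{Decomposition of $\A^*(G)$}

\begin{theorem}\label{theo:sum}
For every locally compact group $G$,
\[
\A^*(G)=\ell^1\text{-}\!\!\bigoplus_{\tau\in\tnq}\A_\tau(G)
\quad\text{and}\quad
\A^*_0(G)=\ell^1\text{-}\!\!\bigoplus_{\tau\in\tnqh}\A_\tau(G).
\]
\end{theorem}

\begin{proof}
Let $\sigma\neq\tau$ in $\tnq$. Then $\bd(\sigma)\neq\bd(\tau)$, say $\bd(\tau)\not\subseteq\bd(\sigma)$. Along the net given by (B3), $\lambda_\tau(s_i)$ tends weakly to a unitary $V$, while $\lambda_\sigma(s_i)$ tends weakly to $0$ by (F2). So if $T\lambda_\tau(s)=\lambda_\sigma(s)T$ for all $s$, then $TV=0$ and $T=0$. Taking adjoints, there is no non-zero intertwiner in the other direction either.

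The commutant of $\lambda_*=\bigoplus_{\tau\in\tnq}\lambda_\tau$ is therefore block diagonal, and passing to the second commutant gives
\begin{equation}\label{eq:vn}
\VN_{\lambda_*}=\ell^\infty\text{-}\!\!\bigoplus_{\tau\in\tnq}\VN_{\lambda_\tau}.
\end{equation}
A finite sum of functions $u_\tau=\ip{\lambda_\tau(\cdot)\xi_\tau}{\zeta_\tau}$, with distinct indices in $\tnq$, is the coefficient of $\lambda_*$ corresponding to the functional $(T_\tau)\mapsto\sum\ip{T_\tau\xi_\tau}{\zeta_\tau}$. By (F3) and \eqref{eq:vn}, $\|\sum u_\tau\|=\sum\|u_\tau\|$.

Thus both $\ell^1$-sums embed isometrically in $\B(G)$, and so are closed. By \eqref{eq:incl} the first contains every $\A_\tau(G)$. The second contains those with $\tau$ Hausdorff, since $\tau_{nq}\supseteq\tau$ is then Hausdorff too.
\end{proof}

\begin{corollary}\label{cor:grade}
{\bf (i)} $\A^*(G)$ is a unital Banach algebra graded over $\tnq$. More precisely, for $\sigma,\tau$ in $\tnq$,
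\[
\A_\sigma(G)\A_\tau(G)\subseteq\A_{\sigma\vee\tau}(G)\subseteq\A_{\sigma\tvee\tau}(G).
\]

{\bf (ii)} $\A^*_0(G)$ is an ideal of $\A^*(G)$, graded over $\tnqh$. It is unital, equivalently equal to $\A^*(G)$, if and only if $G$ is maximally almost periodic.
\end{corollary}

\begin{proof}
(i) Use Lemma \ref{lem:prod}, (B2) and \eqref{eq:incl}, and note that $1\in\A_{\tau_{ap}}(G)$.

(ii) A topology finer than a Hausdorff one is Hausdorff, which gives the first assertion. Since $\A^*_0(G)$ contains $\A(G)$, its unit can only be the function $1$. By Theorem \ref{theo:sum}, $1\in\A^*_0(G)$ exactly when $\tau_{ap}$ is Hausdorff, which means that $G$ is maximally almost periodic.
\end{proof}

\section{Characters and Homomorphisms}

\subsection{The Spectrum of $\A^*(G)$}\label{ssec:spec}

Let $\hd$ consist of the non-empty subsets $\cS$ of $\tnq$ which are directed by inclusion and \emph{hereditary}: if $\sigma\subseteq\tau\in\cS$ with $\sigma\in\tnq$, then $\sigma\in\cS$. Such a set contains $\sigma\tvee\tau$ exactly when it contains both $\sigma$ and $\tau$. Put
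\[
G_\cS=\Bigl\{x\in\prod_{\tau\in\cS}G_\tau:
\eta^\tau_\sigma(x_\tau)=x_\sigma\text{ for }\sigma\subseteq\tau\text{ in }\cS\Bigr\},
\qquad
G^*=\bigsqcup_{\cS\in\hd}G_\cS.
\]
Let $G_\tau\cup\{\infty\}$ be the one-point compactification of $G_\tau$, with $\infty$ isolated if $G_\tau$ is compact. We let $\infty$ be absorbing for multiplication, and set $\eta^\tau_\sigma(\infty)=\infty$ and $\hat u(\infty)=0$. Then
\[
X=\prod_{\tau\in\tnq}\bigl(G_\tau\cup\{\infty\}\bigr)
\]
is a compact semigroup with separately continuous multiplication. We place $G_\cS$ inside $X$ by setting all coordinates outside $\cS$ equal to $\infty$, and give $G^*$ the relative topology.

Since $\cS$ is directed, finitely many conditions on coordinates in $\cS$ can be merged into one. So a basic neighbourhood of a point of $G_\cS$ confines one coordinate in $\cS$ to an open subset of $G_\tau$, and keeps finitely many coordinates outside $\cS$ away from given compact sets. This is the topology described in \cite[Theorem 2.1]{corr}.

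For $x$ in $X$ and $u=\sum u_\tau$ in $\A^*(G)$, decomposed as in Theorem \ref{theo:sum}, let
\[
\chi_x(u)=\sum_{\tau\in\tnq}\hat u_\tau(x_\tau).
\]

\begin{theorem}\label{theo:spec}
The map $x\mapsto\chi_x$ is a homeomorphism of $G^*$ onto the Gelfand spectrum of $\A^*(G)$.
\end{theorem}

\begin{proof}
The series converges uniformly in $x$, so $x\mapsto\chi_x$ is weak* continuous on the compact space $X$. It is injective by (F2), hence a homeomorphism onto its range. Applying (F2) to each summand shows that this range contains every character. It remains to decide which $\chi_x$ are characters.

By Lemma \ref{lem:prod} and \eqref{eq:join}, $\chi_x$ is multiplicative if and only if
\begin{equation}\label{eq:char}
\hat u\bigl(\eta^\rho_\sigma(x_\rho)\bigr)\,\hat v\bigl(\eta^\rho_\tau(x_\rho)\bigr)
=\hat u(x_\sigma)\,\hat v(x_\tau),
\quad\text{where }\rho=\sigma\tvee\tau,
\end{equation}
for all $\sigma,\tau$ in $\tnq$, $u$ in $\A_\sigma(G)$ and $v$ in $\A_\tau(G)$. If $x\in G_\cS$, then $\chi_x\neq0$ and \eqref{eq:char} holds: the factors agree when $\rho\in\cS$, and both sides vanish otherwise.

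Conversely, let $\chi_x$ be a character, and put $\cS=\{\tau:x_\tau\neq\infty\}$, a non-empty set. If $\sigma,\tau\in\cS$, the right side of \eqref{eq:char} is non-zero for some $u$ and $v$, so $\rho\in\cS$. Thus $\cS$ is directed. If $\sigma\subseteq\tau\in\cS$, then $\rho=\tau$, and cancelling a non-zero value $\hat v(x_\tau)$ gives $x_\sigma=\eta^\tau_\sigma(x_\tau)\neq\infty$. Thus $\cS$ is hereditary and $x\in G_\cS$.
\end{proof}

The same proof, with $\tnqh$ in place of $\tnq$, gives the spectrum of $\A^*_0(G)$.

\begin{theorem}\label{theo:dense}
$G^*$ is the closure in $X$ of the diagonal image of $G$. Hence it is a semi-topological semigroup compactification of $G$, with product
\[
(x_\tau)_{\tau\in\cS}\,(y_\tau)_{\tau\in\cS'}=(x_\tau y_\tau)_{\tau\in\cS\cap\cS'}.
\]
\end{theorem}

\begin{proof}
The closure $C$ is a compact subsemigroup of $X$, by separate continuity. It lies in $G^*$, since the spectrum of a unital algebra is compact. Given $x$ in $G_\cS$ and a finite set $F\subseteq\tnq$, it suffices to find a point of $C$ which agrees with $x$ on $F$.

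Choose $\tau$ in $\cS$ containing every member of $F\cap\cS$. For $\sigma$ in $F\setminus\cS$ we have $\sigma\not\subseteq\tau$, so $\bd(\tau)\not\subseteq\bd(\sigma)$. A cluster point of the net in (B3) is then a point of $C$ with $\tau$-coordinate in $G_\tau$ and $\sigma$-coordinate $\infty$. Multiplying these points gives $y$ in $C$ with $y_\tau\in G_\tau$ and $y_\sigma=\infty$ for all $\sigma$ in $F\setminus\cS$. The $\tau$-th projection of $C$ is compact and contains $\eta_\tau(G)$, so there is $z$ in $C$ with $z_\tau=x_\tau y_\tau^{-1}$. Now $zy$ agrees with $x$ on $F\setminus\cS$ and at $\tau$. Since $zy\in G^*$, it agrees with $x$ on $F\cap\cS$ as well.
\end{proof}

\subsection{Homomorphisms into $\B(H)$}\label{ssec:hom}

Let $H$ be a locally compact group. By Theorem \ref{theo:spec}, every homomorphism $\A^*(G)\to\B(H)$ has the form
\[
\Psi_\alpha u(h)=\chi_{\alpha(h)}(u)
\]
for a map $\alpha:H\to G^*\cup\{\infty\}$, where $\infty$ is the point of $X$ with all coordinates infinite. It is claimed in \cite[\S4.4]{spine} that, for amenable $G$ and completely bounded $\Psi_\alpha$, the values of $\alpha$ in $G^*$ lie in a single group $G_\cS$. Stokke \cite{stokke} observed that this is false, and a detailed corrected theory is given in \cite{sst}. We note a coordinatewise form of the correct statement.

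For this we quote the theorem of \cite{cbhom}. If $L$ is a locally compact group, $Y$ belongs to the ring generated by the open cosets of $H$, and $\beta:Y\to L$ is continuous and piecewise affine, then $w\mapsto w\circ\beta$, extended by $0$ off $Y$, is a completely bounded homomorphism $\A(L)\to\B(H)$. If $L$ is amenable, all completely bounded homomorphisms arise in this way. Call $\beta$, extended by $\infty$ off $Y$, \emph{admissible}.

\begin{corollary}
Let $\alpha:H\to G^*\cup\{\infty\}$. Suppose that each coordinate $\alpha_\tau$ is admissible, and that the maps $\Phi_\tau:w\mapsto w\circ\alpha_\tau$ from $\A(G_\tau)$ to $\B(H)$ satisfy $\sup_\tau\|\Phi_\tau\|_{cb}<\infty$. Then $\Psi_\alpha$ is a completely bounded homomorphism of $\A^*(G)$ into $\B(H)$. If $G$ is amenable, the converse holds.
\end{corollary}

\begin{proof}
The restriction of $\Psi_\alpha$ to $\A_\tau(G)\cong\A(G_\tau)$ is $\Phi_\tau$. By \eqref{eq:vn}, a family of maps on the summands extends to a completely bounded map on $\A^*(G)$ exactly when their completely bounded norms are uniformly bounded. Multiplicativity follows from Theorem \ref{theo:spec}. If $G$ is amenable then so is each $G_\tau$, and the quoted theorem shows that each $\alpha_\tau$ must be admissible.
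\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The Reduced Heisenberg Group}

The corrigenda \cite{corr} leave open whether $\tnq$ is closed under $\vee$. It need not be, contrary to the sublattice assertion in \cite[\S2.4]{spronk}. So $\tvee$ cannot be replaced by $\vee$ as the semilattice operation.

Let $G=\mathbb{R}\times\mathbb{R}\times\mathbb{T}$ with product $(x,y,z)(x',y',z')=(x+x',y+y',zz'e^{ixy'})$. The coordinates $x$ and $y$ are homomorphisms onto $\mathbb{R}$. Let $\sigma$ and $\tau$ be the non-quotient topologies whose bounded sets are those on which $x$, respectively $y$, is bounded. By \eqref{eq:join}, $\sigma\tvee\tau$ is the original topology of $G$.

The subgroup $N=\{x=0\}$ is abelian, normal and $\sigma$-bounded, so $K=\overline{\eta_\sigma(N)}$ is a compact abelian normal subgroup of $G_\sigma$. The connected group $G$ acts continuously, by conjugation, on the discrete dual of $K$. It therefore acts trivially on the dual, and so on $K$. Thus $\eta_\sigma$ kills the commutators $[G,N]$, which fill out the centre $\mathbb{T}$. The same holds for $\eta_\tau$. Hence $\sigma\vee\tau$ is not Hausdorff, and differs from $\sigma\tvee\tau$.

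\subsection{Free Groups}

Let $H_0$ be an open subgroup of $G$ and suppose that the idempotent $u=1_{H_0}$ belongs to $\A^*(G)$. We claim that $H_0\cap sH_0s^{-1}$ has finite index in $H_0$ for every $s$ in $G$.

Write $u=\sum u_\tau$. As $u$ is positive definite, $\sum\|u_\tau\|=\|u\|=1=\sum u_\tau(e)$, so $u_\tau(e)=\|u_\tau\|$ for each $\tau$. Suppose $u_\tau\neq0$, and let $\cS=\{\sigma\in\tnq:\sigma\subseteq\tau\}$. The character given by the identity of $G_\cS$ sends $u$ to $\sum_{\sigma\subseteq\tau}\|u_\sigma\|$. This number is positive and idempotent, so it equals $1$, and $u_\sigma=0$ unless $\sigma\subseteq\tau$. Since this applies to every non-zero component, there is only one, and $u\in\A_\tau(G)$.

Now $\hat u$ is an idempotent vanishing at infinity, so it is the indicator function of a compact open set $K$ with $\eta_\tau^{-1}(K)=H_0$. By (B1), $K=\overline{\eta_\tau(H_0)}$ is a subgroup. Any two compact open subgroups meet in a subgroup of finite index in each, and the claim follows.

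In the free group $\mathrm{F}_2=\langle a,b\rangle$, the subgroup $\langle a\rangle$ meets $b\langle a\rangle b^{-1}$ trivially. Hence $1_{\langle a\rangle}\notin\A^*(\mathrm{F}_2)$. This function also spans the range of a completely bounded homomorphism from the Fourier algebra of the trivial group. So the assertions of \cite[\S4.5]{spine}, that the spine contains all idempotents and all such ranges, fail for general groups. The gap there is that a topology extended from an open subgroup by translation need not be invariant under conjugation.

\end{document}
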